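\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm,algpseudocode,hyperref}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{problem}{Problem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}{Fact}[section]
\newenvironment{remarks}{\par\noindent\emph{Remarks.}\begin{enumerate}}{\end{enumerate}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Perm}{\mathrm{Perm}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\bsize}{\underline{\mathrm{size}}}

\title{Learning Random Affine Projections of the Permanent}
\author{Claude}
\date{Autonomous unpublished manuscript}
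\begin{document}
\maketitle

\begin{abstract}
An affine projection of the $n\times n$ Permanent is obtained by substituting affine forms for its variables. Kayal (STOC 2012) showed how to recover the forms from black-box access when they are linearly independent, which requires at least $n^2$ variables. Baraskar, Dewan and Saha (STACS 2024) left open whether \emph{random} affine projections of the Permanent can be learnt.

We answer this question for algebraic algorithms in characteristic zero. Let $m$ be the number of variables. We recover a generic projection, up to permuting and scaling rows and columns and transposing, in time $n^{O(n^2/m)}$. This is polynomial when $m\ge\epsilon n^2$, for any fixed $\epsilon>0$. In contrast, for $144\le m\le n^{2-\epsilon}$, every algebraic learner needs superpolynomial time, even with adaptive queries and univariate root finding.

For the lower bound, we turn a learner into a small border circuit for the Permanent and apply the recent border circuit lower bounds. The reduction also shows that the degree-$n$ forms which are $n\times n$ permanents of linear forms in at most $n^{2-\epsilon}$ variables satisfy no equation that can be evaluated in polynomial time from black-box access.
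\end{abstract}

\section{Introduction}
A polynomial $f$ is an \emph{affine projection} of $g$ if $f(\x)=g(A\x+\mathbf b)$ for some matrix $A$ and vector $\mathbf b$. Deciding this relation is NP-hard \cite{Kay12}. Two restrictions have led to efficient algorithms for specific $g$. In \emph{equivalence testing}, $A$ has full row rank. In the \emph{average case}, $A$ and $\mathbf b$ are random, and $f$ may have far fewer variables than $g$.

\paragraph{Random projections.} Average-case algorithms are known, in various ranges of parameters, for the Power Symmetric and Sum-Product polynomials \cite{Kay12}, Iterated Matrix Multiplication \cite{KNS19}, and multilinear design polynomials \cite{BDS24}. For the Permanent,
\[\Perm_n(X)=\sum_{\pi\in S_n}\prod_{i\in[n]}X_{i,\pi(i)},\]
an efficient equivalence test was given in \cite{Kay12}. The average case was left open in \cite{BDS24}, where the range of interest has as few as $n^{\epsilon}$ variables.
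\begin{center}\emph{Are random affine projections of the Permanent learnable?}\end{center}

Homogenisation turns affine forms in $m-1$ variables into linear forms in $m$ variables, and black-box access is preserved by interpolation. We therefore work with \emph{linear matrices}, that is, $n\times n$ matrices of linear forms in $\x=(x_1,\dots,x_m)$.

\begin{problem}[Learning projections of the Permanent]\label{prob}
Given black-box access to $f=\Perm_n(L)$ for a random linear matrix $L$, find a linear matrix $L'$ such that $\Perm_n(L')$ is a non-zero scalar multiple of $f$.
\end{problem}

We show that the threshold for solving Problem \ref{prob} by a polynomial time algebraic algorithm is $m=n^{2-o(1)}$. To our knowledge, no efficient algorithm was known for $m\le n^2/2$, and no superpolynomial lower bound was known for any $m$.

\subsection{Our Results}
We begin with the model. Over $\Q$, our algorithm runs on a Turing machine. Over $\C$, an \emph{algebraic algorithm} is a finite computation tree. It may use complex constants, arithmetic operations, tests, random bits, and black-box queries at points it has computed. It may also take a root of a univariate polynomial of degree $e\ge1$, at cost $e$. We call it a \emph{learner} if the set of $L$ on which some run solves Problem \ref{prob} is Zariski dense.

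This is a weak requirement. By the Polynomial Identity Lemma, it holds if the algorithm succeeds with constant probability when the coefficients of $L$ are drawn from arbitrarily large finite sets.

\begin{theorem}[Learning algorithm]\label{thm-alg}
Let $10^5n\le m\le n^2$. There are a non-zero polynomial $\Delta$ of degree $n^{O(n^2/m)}$ in the coefficients of $L$, and a randomised algorithm, with the following property. Given black-box access to $\Perm_n(L)$ with $\Delta(L)\ne0$, the algorithm outputs, with high probability, a matrix obtained from $L$ by permuting and scaling rows and columns and possibly transposing. Over $\Q$, it runs in time $(n^{n^2/m}\beta)^{O(1)}$, where $\beta$ is the bit complexity of $L$. Over $\C$, it is a learner with $n^{O(n^2/m)}$ steps.
\end{theorem}
\begin{remarks}
\item The running time is polynomial for $m\ge\epsilon n^2$ and subexponential for $m\ge n^{1+\epsilon}$.
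\item A random $L$ with coefficients from a large enough set, of size $n^{O(n^2/m)}$, satisfies $\Delta(L)\neq0$ with high probability.
\item The algorithm does not compute the scalar $\Perm_n(L')/f$. One evaluation of a numerical permanent determines it.
\end{remarks}

\begin{theorem}[Lower bound for learning]\label{thm-lb}
For every $\epsilon>0$ there is a $\gamma>0$ such that, for all large $n$ and all $144\le m\le n^{2-\epsilon}$, every learner needs at least $\exp\big(\gamma(\log n)^2/(\log\log n)^2\big)$ steps.
\end{theorem}
\begin{remarks}
\item Theorem \ref{thm-lb} uses the border circuit lower bound of the preprint \cite{OAI26}, see Fact \ref{fact-hard}. The independent preprint \cite{Cla26} also suffices for a superpolynomial bound. Our other results use neither.
\item The theorem makes no claim about finite fields, or about algorithms that exploit the binary representation of the black-box answers.
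\end{remarks}

Theorem \ref{thm-lb} follows from a statement about equations. Let $\cP$ be the Zariski closure of the set of forms $\Perm_n(L)$ with $L_{1,1}=0$, and let $\bsize$ denote border circuit size over $\C$. The \emph{cost} of a polynomial in the coefficients of a form $F$ is given in Definition \ref{def-root}. It is at most the size of any circuit computing the polynomial from adaptive evaluations of $F$.

\begin{theorem}[Hardness of equations]\label{thm-eq}
There is an absolute constant $c$ such that the following holds. Let $\kappa\ge\log_2n$ and $h\ge(\kappa+1)^3$ be positive integers with $mh^c\le n^2$. If a non-zero polynomial of cost at most $2^\kappa$ vanishes on $\cP$, then
\[\bsize(\Perm_h)\le 2^{\,c\kappa\log n/\log h}.\]
\end{theorem}
\begin{remarks}
\item The Determinant behaves differently. For fixed $m\ge5$, determinantal hypersurfaces are singular, so a minor of the Macaulay matrix of their partial derivatives is an equation of size $n^{O(1)}$.
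\item If $\bsize(\Perm_h)\ge2^{h^{\Omega(1)}}$, then the bound in Theorem \ref{thm-lb} becomes $2^{n^{\Omega(\epsilon)}}$. Taking $h$ polylogarithmic then also excludes polynomial time learners for $144\le m\le n^2/(\log n)^{C}$, for some constant $C$.
\end{remarks}

\begin{table}[h]\centering
\begin{tabular}{|c|c|c|}\hline
\textbf{\emph{Number of variables}}&\textbf{\emph{Learnable in polynomial time?}}&\textbf{\emph{Reference}}\\\hline\hline
$m\ge n^2$&Yes&\cite{Kay12}\\\hline
$\epsilon n^2\le m<n^2$&Yes&Theorem \ref{thm-alg}\\\hline
$144\le m\le n^{2-\epsilon}$&No, for algebraic algorithms&Theorem \ref{thm-lb}\\\hline
\end{tabular}
\caption{Learning random projections of $\Perm_n$}
\end{table}

\subsection{Proof Techniques}
\paragraph{The algorithm.} The equivalence test of \cite{Kay12} diagonalises the Lie algebra of $f$. Row and column scalings do not preserve a generic proper subspace of matrices, so a projection does not inherit these symmetries. We first reconstruct an object that has them.
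\begin{enumerate}
\item \emph{Recovering the high degrees.} The derivatives of $\Perm_n$ are described by a graded algebra $R$, and $L$ defines an $m$-dimensional subspace of $R_1$. Using matchings in an expander, we show that this subspace generates $R_j$ for all $j\ge k$, where $k=O(n^2/m)$. These components can then be read from the derivatives of $f$.
\item \emph{Recovering the low degrees.} A linear system gives all of $R_1$, together with the kernel of $\Sym^2R_1\to R_2$.
\item \emph{Recovering $L$.} The Lie algebra of this kernel is diagonal. We diagonalise it and then recover a permutation and a scaling, as in \cite{Kay12}.
\end{enumerate}

\paragraph{The lower bound.} As in \cite{KRST22}, we place the Kabanets--Impagliazzo generator \cite{KI04} inside the class of polynomials under study. VNP-completeness does not suffice for this, since it produces forms divisible by a large power of a padding variable, and such forms have simple equations.

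We instead perform the computation on rows and columns that look identical to the rest of the matrix, apart from a few variables that we call \emph{ports}. The ports select what the remaining rows and columns contribute, and the selection leaves no common factor. A rank condenser keeps the overhead polynomial when $m\le n^{2-\epsilon}$. Appendix \ref{app-comp} gives a comparison with earlier work.

\section{Preliminaries}
\subsection{Notations and Definitions}
All fields of coefficients have characteristic zero. We write $[n]=\{1,\dots,n\}$ and $[a,b]=\{a,\dots,b\}$. A \emph{form} is a homogeneous polynomial. The permanent of $B$ with row $i$ and column $j$ deleted is $P_{ij}(B)$. We have $\bsize(P)\le t$ if $P$ is a coefficientwise limit of polynomials of bounded degree with circuits of size $t$.

For a polynomial ring $A$ over $\C$, let $\overline A$ be its integral closure in an algebraic closure of its fraction field. Monic polynomials split over $\overline A$. Every homomorphism $A\to B$ of polynomial rings extends to a homomorphism $\overline A\to\overline B$. We write $\C[F]$ for the polynomial ring in the coefficients of a degree-$n$ form $F(\x)$.

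\begin{definition}[Root circuits and cost]\label{def-root}
A \emph{root circuit} over $A$ is a sequence of elements of $\overline A$. Each is a constant, a variable, a sum or product of two earlier elements, or a root of a monic polynomial whose coefficients are earlier elements. Over $\C[F]$, variables are not allowed. Instead, an \emph{oracle gate} computes $F(\mathbf a)$ for a tuple $\mathbf a$ of earlier elements. A root gate of degree $e$ has size $e$, and every other gate has size $1$.

A polynomial $Q\in A$ has \emph{cost} at most $t$ if it is a product of finitely many elements, each computed by a root circuit of size at most $t$.
\end{definition}
Extended homomorphisms carry root circuits to root circuits. Thus a substitution increases cost by at most the size needed to simulate the variables and oracle gates.

\subsection{Algebraic and algorithmic preliminaries}
\begin{fact}[{\cite[Theorem 1.1]{OAI26}}]\label{fact-hard}
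There is a $b>0$ such that $\bsize(\Perm_h)\ge\exp\big(b(\log h)^2/(\log\log h)^2\big)$ for all large $h$.
\end{fact}
The bound in \cite[Theorem 1.4]{Cla26} is $h^{\Omega((\log h)^{1/3})}$. We use both statements as recorded in \cite[Section 5]{Pru26}.

\begin{fact}[Lie algebra of the Permanent \cite{MM62,Kay12}]\label{fact-lie}
Let $B$ be a square matrix of order at least $3$ whose entries are independent linear forms. If linear forms $\delta_{ij}$ satisfy $\sum\delta_{ij}P_{ij}(B)=\gamma\,\Perm(B)$ with $\gamma\in\C$, then $\delta_{ij}=(\alpha_i+\beta_j)B_{ij}$ for scalars with $\sum\alpha_i+\sum\beta_j=\gamma$.
\end{fact}

\begin{fact}[Galligo, Bayer--Stillman; see {\cite[Section 15.9]{Eis95}}]\label{fact-gin}
Fix a monomial order with $x_1<\dots<x_m$, and a space $J$ of degree-$n$ forms. After a general linear change of variables, the set of leading monomials of $J$ is closed under replacing one occurrence of a variable by a larger variable.
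\end{fact}

\begin{fact}[Rank condenser \cite{GR08}]\label{fact-gr}
Suppose that finitely many vectors $v_i$, indexed by distinct non-negative integers, span a space of dimension $e$. For all but finitely many $\omega$, the vectors $\sum_i\omega^{\xi i}v_i$ with $\xi\in[e]$ span the same space.
\end{fact}

\section{The Derivatives of a Projection and their Lie Algebra}\label{sec-struct}
All missing proofs of this section are in Appendix \ref{app-struct}. Assume $10^5n\le m\le n^2$. Put $r=\lceil1628n^2/m\rceil$ and $k=6r$, so that $n\ge8k+8$.

\subsection{The apolar algebra}
Let $R_j$ be the component of bidegree $(j,j)$ in
\[\widetilde R=\F[a_1,\dots,a_n,b_1,\dots,b_n]/(a_i^2,\,b_i^2:i\in[n]).\]
The algebra $R=\bigoplus_jR_j$ is the apolar algebra of the Permanent, see \cite{Sha15}. We identify a matrix $M$ with $\sum M_{ij}E_{ij}\in R_1$, where $E_{ij}=a_ib_j$. Let $\int$ extract the coefficient of $\prod_ia_ib_i$. Then $\int M^n=n!\,\Perm_n(M)$, and $\int$ pairs $R_j$ perfectly with $R_{n-j}$.

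Write $L=\sum_lx_lw_l$ with $w_l\in R_1$, and let $W$ be the span of the $w_l$. We denote by $W^j$ the span of the products of $j$ elements of $W$.

\begin{proposition}\label{prop-generic}
There is a non-zero polynomial $\Delta$ of degree $n^{O(k)}$ such that $\Delta(L)\ne0$ implies:
\begin{enumerate}
\item $W^j=R_j$ for all $j\ge k$.
\item Multiplication by $w_1^{k}$ is injective on $R_1$, and multiplication by $w_1^{2k}$ is injective on $R_2$.
\item $\{y\in R_{k+1}:w_2^ky\in w_1^kR_{k+1}\}=w_1^kR_1$.
\end{enumerate}
\end{proposition}

Let $\cD_j$ be the space of degree-$j$ forms in the operators $\partial_l=\partial/\partial x_l$. Let $I_j\subseteq\cD_j$ consist of those that annihilate $f=\Perm_n(L)$.

\begin{lemma}\label{lem-ident}
If $\Delta(L)\ne0$ and $k\le j\le n-k$, then the ring homomorphism $\pi:\partial_l\mapsto w_l$ induces an isomorphism $\cD_j/I_j\to R_j$.
\end{lemma}
\begin{proof}
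It is onto by item 1. For $P\in\cD_j$, we have $Pf=\int\pi(P)L(\x)^{n-j}/(n-j)!$. The values of $L(\x)^{n-j}$ span $W^{n-j}=R_{n-j}$. Hence $Pf=0$ if and only if $\pi(P)=0$.
\end{proof}

\subsection{Lie Algebra}
Let $N$ be the kernel of the multiplication $\Sym^2R_1\to R_2$. An endomorphism $A$ of $R_1$ acts on $\Sym^2R_1$ by $uv\mapsto(Au)v+u(Av)$.

\begin{proposition}\label{prop-lie}
We have $AN\subseteq N$ if and only if $AE_{ij}=(\alpha_i+\beta_j)E_{ij}$ for some scalars $\alpha_i,\beta_j$.
\end{proposition}

\section{The Learning Algorithm}
\begin{algorithm}[h]
\caption{Learning a projection of the Permanent}\label{alg}
\textbf{Input}: Black-box access to $f=\Perm_n(L)$, where $\Delta(L)\ne0$.\\
\textbf{Output}: $L$, up to row and column permutations, row and column scalings, and transposition.
\begin{algorithmic}[1]
\State Compute $I_{k+1}$, $I_{2k+1}$ and $I_{2k+2}$.
\State Compute $U=\{y\in\cD_{k+1}/I_{k+1}:\partial_2^ky\in\partial_1^k\cD_{k+1}+I_{2k+1}\}$, and the kernel $N'$ of the multiplication $\Sym^2U\to\cD_{2k+2}/I_{2k+2}$.
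\State Compute $\{A\in\mathrm{End}(U):AN'\subseteq N'\}$, and an eigenbasis of a random element of this space.
\State Join distinct eigenvectors $e,e'$ if $ee'\in N'$. Label the eigenvectors as $e_{ij}$, $i,j\in[n]$, so that two are joined exactly when they share their first or their second index.
\State For $i,j\ge2$, rescale $e_{ij}$ so that $e_{11}e_{ij}-e_{i1}e_{1j}\in N'$.
\State Write $\sum_lx_l\,\partial_1^k\partial_l=\sum_{i,j}L'_{ij}(\x)\,e_{ij}$ modulo $I_{k+1}$, and output $L'$.
\end{algorithmic}
\end{algorithm}

\paragraph{Proof of Theorem \ref{thm-alg}.} We analyse Algorithm \ref{alg}. By Proposition \ref{prop-generic} and Lemma \ref{lem-ident}, multiplication by $w_1^k$ identifies $R_1$ with $U$. It identifies $N$ with $N'$, and $w_l$ with the class of $\partial_1^k\partial_l$.

The linear functions $\alpha_i+\beta_j$ in Proposition \ref{prop-lie} are pairwise distinct. So the element chosen in Step 3 has distinct eigenvalues with high probability, and its eigenvectors are multiples of the $E_{ij}$.

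Now $E_{ij}E_{i'j'}=0$ exactly when $i=i'$ or $j=j'$. The maximal cliques in Step 4 are therefore the rows and the columns, and each consists of an edge and its common neighbours. They form two families of pairwise disjoint sets. This gives the labelling, up to row and column permutations and transposition.

We may thus assume $e_{ij}=c_{ij}E_{ij}$. Since $E_{11}E_{ij}=E_{i1}E_{1j}\ne0$ for $i,j\ge2$, Step 5 ensures $c_{ij}=c_{i1}c_{1j}/c_{11}$. Hence $L'_{ij}=L_{ij}/c_{ij}$ differs from $L$ by row and column scalings.

\paragraph{Complexity analysis.} A derivative of order $j$ can be evaluated by interpolation from $(n+1)^j$ queries. By the Polynomial Identity Lemma, $I_j$ is with high probability the kernel of evaluation at $\dim\cD_j\le m^j$ random points with $O(k\log n)$-bit coordinates. The remaining steps use a constant number of rounds of linear algebra in dimension $n^{O(k)}$, and the roots of one characteristic polynomial. Over $\Q$, these roots are rational and can be found in polynomial time \cite{LLL82}. \qed

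\section{Hardness of Equations and of Learning}\label{sec-lb}
Section \ref{sec-net} embeds tensor networks in permanents, and Section \ref{sec-gen} uses the embedding to prove Theorem \ref{thm-eq}. Section \ref{sec-learn} derives an equation from a learner. All missing proofs are in Appendix \ref{app-lb}.

Take $\kappa$ and $h$ as in Theorem \ref{thm-eq}, with $c$ sufficiently large. Fix a prime $q\in[h^2,2h^2]$, and put
\[p=\kappa+1,\qquad d=\lceil\log n/\log q\rceil,\qquad D=\kappa(d+1),\qquad s=q^3d+p.\]
All of these are $h^{O(1)}$, and $d\le\kappa$. We may assume $m\ge p$ by adding variables that the equation sets to zero. This changes $c$ by at most one.

\subsection{Networks inside the Permanent}\label{sec-net}
For polynomials in auxiliary variables $\mathbf t$, with coefficients in $\C[\x]$, let
\[\Big\langle\sum_\alpha P_\alpha\mathbf t^\alpha,\sum_\alpha Q_\alpha\mathbf t^\alpha\Big\rangle=\sum_\alpha\alpha!\,P_\alpha Q_\alpha.\]
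If $u_1,\dots,u_n,v_1,\dots,v_n$ are linear in $\mathbf t$, we have the classical identity
\begin{equation}\label{eq-pair}
\Perm_n\big(\langle u_i,v_j\rangle\big)_{i,j}=\Big\langle\prod_iu_i,\prod_jv_j\Big\rangle.
\end{equation}
By multilinearity, it suffices to check this when each $u_i$ and $v_j$ is a variable.

The \emph{ports} are auxiliary variables $\theta_0,\dots,\theta_s$ and $\theta'_0,\dots,\theta'_s$. Let $\zeta$ be another auxiliary variable. Given $\nu\ge D$ and linear forms $\mu_{ji}(\x)$ for $j\in[\nu]$ and $i\in[0,s]$, define, for forms $P$ of degree $D$ in $\theta$,
\[c_j=\mu_{j0}\zeta+\sum_{i=0}^s\mu_{ji}\theta_i,\qquad\Psi(P)=\Big\langle\zeta^{\nu-D}P,\prod_{j\in[\nu]}c_j\Big\rangle.\]
Define $c'_j$ and $\Psi'$ in the same way from $\nu',\mu',\zeta',\theta'$.

\begin{lemma}\label{lem-address}
If $D\le\nu\le n$, then the $\mu_{ji}$ can be chosen so that the image of $\Psi$ is the space of all degree-$\nu$ forms in $x_1,\dots,x_p$.
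\end{lemma}

\begin{definition}[Network]
A \emph{network} is a connected bipartite graph of maximum degree at most $3$, with the following data.
\begin{itemize}
\item Each edge $e$ has a finite set of labels, and a linear form $\ell_e(\alpha,\beta)$ in $\x$ for each pair of labels.
\item Each vertex has a table, with one entry for each labelling of its edges. An entry is a scalar or a scalar multiple of a port. Left vertices use the ports $\theta_i$, and right vertices use the $\theta'_i$.
\end{itemize}
The \emph{value} of the network is the sum, over all labellings of the two ends of every edge, of the product of the corresponding table entries and edge forms.
\end{definition}

\begin{lemma}\label{lem-embed}
Suppose a network has $K\ge1$ edges and at most $M\ge1$ non-zero table entries in total. Suppose its value $\mathcal V$ is homogeneous of degree $D$ in each of $\theta$ and $\theta'$. If $\nu+\nu'+K=n$ and $\nu,\nu'\ge8M(K+2D)$, then $(\Psi\otimes\Psi')(\mathcal V)\in\cP$.
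\end{lemma}

\subsection{The generator}\label{sec-gen}
We use the Reed--Solomon design of \cite{NW94}. For $\xi\in[0,2^p-1]$, let $\widehat\xi$ be the polynomial over $\F_q$ whose coefficients are the bits of $\xi$. Index the entries of an $h\times h$ matrix by distinct elements $i\in\F_q$, take variables $z_{i,a}$ for $a\in\F_q$, and put
\[G_\xi(\z)=\Perm_h\big((z_{i,\widehat\xi(i)})_i\big).\]
Two distinct $G_\xi$ share at most $\kappa$ variables.

\begin{proposition}\label{prop-family}
There are polynomials $H_\xi(\omega,\x)$, $\xi\in[0,2^p-1]$, homogeneous of degree $n$ in $\x$, with the following properties.
\begin{enumerate}
\item For each $\omega\in\C$, each $H_\xi$ has a circuit of size $2^Dn^{O(1)}$.
\item $\sum_\xi G_\xi(\z)H_\xi(\omega,\x)\in\cP$ for all complex values of $\z$ and $\omega$.
\item Let $\K\supseteq\C$ be a field, and take at most $2^\kappa$ independent linear functionals on the degree-$n$ forms over $\K$. If $\omega$ and the entries of an $m\times m$ matrix $A$ are algebraically independent over $\K$, then the functionals remain independent on the span of the $H_\xi(\omega,A\x)$.
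\end{enumerate}
\end{proposition}

Lemma \ref{lem-adaptive} handles adaptive queries. Lemma \ref{lem-root} extends the theorem of B\"urgisser and Lickteig on graphs of polynomials \cite{Bur04} to root circuits.

\begin{lemma}\label{lem-adaptive}
If $Q\in\C[F]$ is non-zero and has cost at most $2^\kappa$, then $Q\big(\sum_\xi y_\xi H_\xi(\omega,A\x)\big)$ is a non-zero polynomial in $\y$, $\omega$ and $A$.
\end{lemma}

\begin{lemma}\label{lem-root}
Let $P\in\C[\z]$ have degree $e\ge1$. If a non-zero $Q\in\C[\z,y]$ of cost at most $t\ge2$ satisfies $Q(\z,P(\z))=0$, then $\bsize(P)\le(te|\z|)^{O(1)}$.
\end{lemma}

\paragraph{Proof of Theorem \ref{thm-eq}.} Let $Q$ be the given equation. By Lemma \ref{lem-adaptive}, we can fix complex $\omega$ and $A$ such that $Q'(\y)=Q(\sum_\xi y_\xi H_\xi(\omega,A\x))$ is non-zero. Replacing each oracle gate by a circuit for this sum shows that $Q'$ has cost $2^{O(\kappa d)}$. The set $\cP$ is stable under linear substitutions. So item 2 of Proposition \ref{prop-family} gives $Q'(G_0,G_1,\dots)=0$.

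We now use the hybrid argument of \cite{KI04}. Substitute $G_0,G_1,\dots$ for $y_0,y_1,\dots$ in order, and let $\xi$ be the first index at which the polynomial becomes zero. Consider the polynomial just before this substitution. Fix all of its variables, except $y_\xi$ and the $h^2$ variables of $G_\xi$, to constants that keep it non-zero.

Each earlier $G_{\xi'}$ is now multilinear in at most $\kappa$ variables, so it has a circuit of size $2^{O(\kappa)}$. We obtain a non-zero polynomial of cost $2^{O(\kappa d)}$ that vanishes at $y_\xi=\Perm_h$. Lemma \ref{lem-root} and $d=O(\log n/\log h)$ complete the proof. \qed

\subsection{From a learner to an equation}\label{sec-learn}
A learner may output any matrix whose permanent is proportional to $f$. The next lemma lets us treat this output as a generic matrix.

\begin{lemma}\label{lem-dim}
For $m\ge144$ and $n\ge9$, the image of $L\mapsto\Perm_n(L)$ has dimension at least $mn^2-(2n-2)$.
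\end{lemma}

\begin{proposition}\label{prop-learner}
For $144\le m\le n^2$ and $n\ge9$, a learner with $t$ steps yields a non-zero polynomial of cost $(tn)^{O(1)}$ that vanishes on $\cP$.
\end{proposition}

\paragraph{Proof of Theorem \ref{thm-lb}.} A learner with $t$ steps gives an equation of cost at most $2^\kappa$, where $\log_2n\le\kappa=O(\log(tn))$. Put $h=\lfloor n^{\epsilon/c}\rfloor$. If $h<(\kappa+1)^3$, then $\log t\ge n^{\Omega(\epsilon)}$. Otherwise, Theorem \ref{thm-eq} gives $\bsize(\Perm_h)\le(tn)^{O(1/\epsilon)}$, and the claim follows from Fact \ref{fact-hard}. \qed

\appendix
\section{Comparison with \cite{Kay12} and \cite{KRST22}}\label{app-comp}
\paragraph{Comparison with \cite{Kay12}.} Steps 3--5 of Algorithm \ref{alg} follow Kayal's test. We cannot call that test as a subroutine, because we never obtain a black box for the Permanent on all of $R_1$. Our contribution is to recover the space $N$ from a projection, and this space suffices for each of the three steps.

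\paragraph{Comparison with \cite{KRST22}.} That work rules out efficient equations for VNP, assuming that the Permanent is exponentially hard. It allows a polynomial's description to be much larger than its degree, and an equation reads the coefficient vector. In Theorem \ref{thm-eq}, the order of the matrix equals the degree, the queries are adaptive, and root gates are allowed. For $m\le n^{2-\epsilon}$ our loss is polynomial, so superpolynomial hardness suffices.

\paragraph{Other related works.} Random projections of the Determinant were proposed as pseudorandom polynomials over finite fields in \cite{AD08}. Theorem \ref{thm-eq} is a hitting-set statement of a similar kind, for the Permanent and algebraic tests over $\C$.

Lemma \ref{lem-embed} passes from sums of powers to products of affine forms, an idea used in \cite{Kum20}. Lemma \ref{lem-address} uses the interpolation basis of \cite{CY77}. Summing over the wires of a Boolean circuit goes back to \cite{Val79}. The removal of a maximal non-expanding set in the proof of Proposition \ref{prop-generic} is a standard argument about expanders.

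\section{Missing Proofs from Section \ref{sec-struct}}\label{app-struct}
\subsection{Proof of Proposition \ref{prop-generic}}
Consider the following conditions:
\begin{enumerate}
\item[(a)] $W^k=R_k$.
\item[(b)] Multiplication by $w_1^{2k}$ is injective on $R_2$.
\item[(c)] The map $(y,y')\mapsto w_2^ky-w_1^ky'$ on $R_{k+1}\oplus R_{k+1}$ has a kernel of dimension at most $n^2$.
\end{enumerate}
They imply the proposition. If $W^j=R_j$, then $R_{j+1}=W\cdot W^{j-1}R_1\subseteq WR_j=W^{j+1}$, which gives item 1. If $z\in R_1$ and $w_1^kz=0$, then $zR_1=0$ by (b), so $z=0$. This gives item 2. The kernel in (c) contains the $n^2$-dimensional space of pairs $(w_1^kz,w_2^kz)$, and hence equals it. This gives item 3.

Each condition is a lower bound on the rank of a matrix of size $n^{O(k)}$ whose entries have degree at most $2k$ in the coefficients of $L$. It therefore suffices to satisfy each condition by some $L$. We then let $\Delta$ be a product of three minors.

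\paragraph{Condition (a).} There is a graph on $7r$ \emph{sites}, with at most $200r$ edges, in which any two disjoint sets of $r$ sites are joined by an edge. Indeed, $200r$ random pairs of sites fail with probability at most $3^{7r}(1-2/49)^{200r}<1$. Let $\Gamma(Y)$ consist of a set $Y$ and its neighbours. If $|Y|\ge r$, then fewer than $r$ sites lie outside $\Gamma(Y)$.

We claim that every set $S$ of at least $5r$ sites has a subset $S'$, with $|S'|>4r$, such that
\begin{equation}\label{eq-expand}
|\Gamma(Y)\cap S'|\ge2|Y|\quad\text{for all }Y\subseteq S'\text{ with }|Y|<r.
\end{equation}
Take a maximal $X\subseteq S$ with $|X|<r$ and $|\Gamma(X)\cap S|\le2|X|$, and put $S'=S\setminus X$. If $Y$ violates \eqref{eq-expand}, then $|\Gamma(X\cup Y)\cap S|\le2|X\cup Y|<4r$. Maximality forces $|X\cup Y|\ge r$. But then $|\Gamma(X\cup Y)\cap S|>4r$, a contradiction.

Identify the sites with $[7r]$, and partition $[n]$ into $\lceil n/r\rceil$ blocks of size at most $r$. For a block $\alpha=\{i_0,i_1,\dots\}$ and a site $z$, put
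\[u_{\alpha,z}=\sum_jz^ja_{i_j},\qquad v_{\alpha,z}=\sum_jz^jb_{i_j}.\]
The $u_{\alpha,z}$ at any $r$ sites span the $a$-variables of the block, and likewise for the $v_{\alpha,z}$. Let $W$ be spanned by all $u_{\alpha,z}v_{\beta,z'}$ with $z,z'$ equal or adjacent. Then
\[\dim W\le407r\lceil n/r\rceil^2\le1628n^2/r\le m.\]

Take a monomial of bidegree $(k,k)$. Expand its $a$-factors one at a time in the $u_{\alpha,z}$, each over $r$ sites not yet used by an $a$-factor of the current term. This is possible as $k=6r$. Do the same for the $b$-factors. In each resulting term, a set $S$ of at least $5r$ sites carries both an $a$-factor and a $b$-factor.

Choose $S'$ as above, and keep the factors at its sites. Fewer than $2r$ other $a$-factors remain. Expand these again, one at a time, each over $r$ sites of $S'$ that do not yet carry two $a$-factors. Do the same for the remaining $b$-factors. In each term, all factors now lie on $S'$, and every site of $S'$ carries one or two factors of each kind.

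Join an $a$-factor to a $b$-factor if their sites are equal or adjacent. If this bipartite graph has a perfect matching, then the term lies in $W^k$. Otherwise, by K\H onig's theorem, there are a set $\mathcal A$ of $a$-factors and a set $\mathcal B$ of $b$-factors, with no edge between them, such that $|\mathcal A|+|\mathcal B|>k$. Their sets of sites are disjoint and non-adjacent. So one of them, say the set $Y$ of sites of $\mathcal A$, has size less than $r$. Then
\[|\mathcal A|\le2|Y|\le|\Gamma(Y)\cap S'|\le k-|\mathcal B|,\]
a contradiction. Hence $W^k=R_k$.

\paragraph{Conditions (b) and (c).} Let $n'=\lfloor n/2\rfloor\ge4k+4$, and put $w_1=\sum_{i\le n'}a_ib_i$ and $w_2=\sum_{i>n'}a_ib_i$. Write $\widetilde R=R'\otimes R''$ for the corresponding split of the variables.

Multiplication by $w_1$ is injective on $R'$ in each total degree less than $n'$. To see this, group the monomials by their set of variables that occur without their partner. If this set has size $e_0$ and the degree is $e_0+2e$, then the map is the inclusion matrix from $e$-subsets to $(e+1)$-subsets of an $(n'-e_0)$-set. It is injective since $2e<n'-e_0$ \cite{Got66}. The same holds for $w_2$ on $R''$.

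This proves (b). It also shows that $w_1^k$ and $w_2^k$ are injective on their respective factors in degrees at most $2k+2$.

Suppose $w_2^ky=w_1^ky'$. In $(R'/w_1^kR')\otimes R''$, the image of $y$ is killed by $w_2^k$, so it is zero. Comparing bidegrees gives $y=w_1^kz$ with $z\in R_1$. Injectivity of $w_1^k$ then gives $y'=w_2^kz$, which proves (c). \qed

\subsection{Proof of Proposition \ref{prop-lie}}
Suppose $AN\subseteq N$. As $E_{ij}^2\in N$, we have $E_{ij}\cdot AE_{ij}=0$ in $R_2$. So $AE_{ij}$ is supported on row $i$ and column $j$.

Fix $i'\ne i$, and let $c_j$ be the coefficient of $E_{i'j}$ in $AE_{ij}$. Applying $A$ to $E_{ij}E_{ij'}\in N$ gives $c_j+c_{j'}=0$ for all $j\ne j'$. Since $n\ge3$, all $c_j$ vanish. The same argument applies with rows and columns exchanged, so $AE_{ij}=d_{ij}E_{ij}$ for some scalars $d_{ij}$.

Applying $A$ to $E_{11}E_{ij}-E_{i1}E_{1j}$ gives $d_{ij}=d_{i1}+d_{1j}-d_{11}$, as required. Conversely, the stated maps are induced by the derivations $a_i\mapsto\alpha_ia_i$, $b_j\mapsto\beta_jb_j$ of $\widetilde R$, and hence preserve $N$. \qed

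\section{Missing Proofs from Section \ref{sec-lb}}\label{app-lb}
\subsection{Proof of Lemma \ref{lem-address}}
Let $\theta^\alpha$ be a monomial of degree at most $D$ in $\theta_1,\dots,\theta_s$. Then $\Psi(\theta_0^{D-|\alpha|}\theta^\alpha)$ equals $\alpha!\,(\nu-|\alpha|)!$ times the coefficient of $\theta^\alpha$ in
\[\Pi=\prod_{j\in[\nu]}\Big(\mu_{j0}+\sum_{i\in[s]}\mu_{ji}\theta_i\Big).\]
We make these coefficients span the required space.

Rename $\theta_1,\dots,\theta_s$ as $\eta_1,\dots,\eta_p$ and $y_{a,b,i,e}$, where $a,b,e\in\F_q$ and $i\in[0,d-1]$. As $q^d\ge n$, we can assign to the indices $j\in[\nu]$ distinct polynomials $g_j=\sum_{i<d}g_{ji}X^i$ over $\F_q$. Take linear forms $\lambda_j$ in $x_1,\dots,x_p$, any $p$ of which are independent. Choose the $\mu_{ji}$ so that the $j$-th factor of $\Pi$ is
\[\lambda_j(1+Y_j)+\sum_{l\in[p]}x_l\eta_l,\qquad\text{where }Y_j=\sum_{a\in\F_q}\sum_{i<d}y_{a,g_j(a),i,g_{ji}}.\]
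For $|\beta|=\kappa$, the coefficient of $\eta^\beta$ in $\Pi$ is a non-zero scalar multiple of
\[\prod_{j\in[\nu]}(1+Y_j)\cdot\x^\beta\sum_{|I|=\kappa}\ \prod_{j\notin I}\lambda_j\prod_{j\in I}(1+Y_j)^{-1}.\]
The first product is an invertible power series in the $y$-variables with scalar coefficients. Removing it does not change the span of the coefficients of $y$-degree at most $\kappa d$.

Fix $I$. As $q>\kappa^2d$, there is an $a\in\F_q$ at which the values $g_j(a)$, $j\in I$, are distinct. Consider the monomial
\[\prod_{j\in I}\prod_{i<d}y_{a,g_j(a),i,g_{ji}}.\]
It occurs in $\prod_{j\in I'}(1+Y_j)^{-1}$ exactly when each of its variables occurs in some $Y_j$ with $j\in I'$, since all contributions have the same sign.

Each $j\in I'$ accounts for only one value of the second index. There are $\kappa=|I'|$ such values, so each is accounted for by exactly one element of $I'$. That element has all the coefficients of the corresponding $g_j$, $j\in I$. Hence the monomial occurs exactly when $I'=I$, and the image of $\Psi$ contains $\x^\beta\prod_{j\notin I}\lambda_j$.

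The $\binom\nu{p-1}$ products $\prod_{j\notin I}\lambda_j$ are independent. Indeed, at a non-zero common zero of the $\lambda_j$ with $j\in I$, only the product indexed by $I$ is non-zero. By counting dimensions, they form a basis of the forms of degree $\nu-\kappa$ in $p$ variables. Multiplying by all $\x^\beta$ proves the lemma. \qed

\subsection{Proof of Lemma \ref{lem-embed}}
\paragraph{The value as a pairing.} Introduce auxiliary variables $\tau_{e,\alpha}$ for each edge $e$ and label $\alpha$. For a left vertex $v$, let $T_v$ be the sum, over labellings $(\alpha_e)$ of its edges, of the table entry times $\prod_{e\ni v}\tau_{e,\alpha_e}$. Define $T_v$ for right vertices in the same way, using symbols $\tau'_{e,\beta}$. In all pairings, we substitute
\[\tau'_{e,\beta}=\sum_\alpha\ell_e(\alpha,\beta)\,\tau_{e,\alpha}.\]
Let $T$ and $T'$ be the sums of the $T_v$ over the left and the right vertices respectively.

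Pair $\exp T$ with $\exp T'$ in the $\tau$-variables alone, and expand both sides into terms $\prod_vT_v^{n_v}/n_v!$. For an edge $e=uv$, the two sides have degrees $n_u$ and $n_v$ in the variables of $e$. So a non-zero contribution has $n_u=n_v$, and by connectivity all $n_v$ are equal. In total $\tau$-degree $K$, they all equal $1$. Thus the pairing of the components of $\tau$-degree $K$ is exactly $\mathcal V$.

\paragraph{Factoring the exponentials.} A product of $j\le4$ distinct variables is a linear combination of at most $8$ $j$-th powers of linear forms. Hence $T$ is a sum of at most $8M$ terms $\gamma u^j$, with $u$ linear in $\tau,\theta$ and $j\ge1$.

The truncation of $\exp(\gamma u^j)$ at degree $K+2D$ is a polynomial in $u$ with constant term $1$. So it is a product of at most $K+2D$ factors $1+\gamma'u$. Adding trivial factors, we obtain linear forms $u_i(\tau,\theta)$, $i\in[\nu+K]$, such that
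\[\prod_i(1+u_i)\equiv\exp T\quad\text{modulo terms of degree greater than }K+2D.\]
Similarly, we obtain $u'_j(\tau',\theta')$, $j\in[\nu'+K]$, for $T'$.

\paragraph{The matrix.} Let $L_\varepsilon$ be the matrix of pairings between the following $n$ rows and $n$ columns:
\begin{align*}
\text{rows:}&\quad\zeta+u_i(\tau,\varepsilon\theta)\ \ (i\in[\nu+K]),&&c'_j\ \ (j\in[\nu']);\\
\text{columns:}&\quad\zeta'+u'_j(\tau',\varepsilon\theta')\ \ (j\in[\nu'+K]),&&c_j\ \ (j\in[\nu]).
\end{align*}
Every entry is a linear form in $\x$. The entries $\langle c'_i,c_j\rangle$ are zero, so every scalar multiple of $\Perm_n(L_\varepsilon)$ lies in $\cP$.

Apply \eqref{eq-pair}. The product of the $c_j$ has degree $\nu$ in $\zeta,\theta$, and no other column involves these variables. So only the component of $\tau$-degree $K$ in $\prod_i(\zeta+u_i)$ contributes. The same holds for $\prod_j(\zeta'+u'_j)$.

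A contribution of degree $i$ in $\theta$ and degree $i'$ in $\theta'$ carries the factor $\varepsilon^{i+i'}$. If $i+i'\le2D$, then both products agree with the exponentials in the relevant degrees. Pairing the $\tau$-variables then gives the component of $\mathcal V$ of bidegree $(i,i')$, which is zero unless $i=i'=D$. Therefore
\[\Perm_n(L_\varepsilon)=\varepsilon^{2D}(\Psi\otimes\Psi')(\mathcal V)+O(\varepsilon^{2D+1}).\]
Divide by $\varepsilon^{2D}$ and let $\varepsilon\to0$. \qed

\subsection{Proof of Proposition \ref{prop-family}}
Let $m'=\lceil\sqrt m\rceil$ and $B=m'+s+1$. Fix a surjection $\iota:[m']^2\to[m]$. Consider the tuples
\[\sigma=(l,\alpha_1,\beta_1,\dots,\alpha_p,\beta_p,j_1,\dots,j_D,j'_1,\dots,j'_D)\in[p]\times[m']^{2p}\times[0,s]^{2D}.\]
Let $\overline\sigma=\sum_jB^j\sigma_j$ be the integer whose base-$B$ digits are the coordinates of $\sigma$.

\paragraph{The network.} We construct a network with $K=h^{O(1)}$ edges and $M\le\sqrt m\,h^{O(1)}$ non-zero entries, whose value is
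\begin{equation}\label{eq-value}
\sum_\xi G_\xi(\z)\sum_\sigma\omega^{\xi\overline\sigma}\,\mathfrak m_\sigma,\qquad\text{where }\mathfrak m_\sigma=x_l^{K-p}\prod_{i\in[p]}x_{\iota(\alpha_i,\beta_i)}\prod_{i\in[D]}\theta_{j_i}\theta'_{j'_i}.
\end{equation}
Its graph will not depend on the scalars $\z$ and $\omega$.

Take a Boolean circuit of fan-in two and size $h^{O(1)}$ which, given the bits $\xi_i$ of $\xi$ and bits $e_{i,a}$, checks that $\z^{e}$ is a monomial of $G_\xi$. We may assume that every wire leads to the output. The summation variables are its wires and the coordinates of $\sigma$. The left vertices are the following tables:
\begin{itemize}
\item a $0/1$ consistency table for each gate, and a table that forces the output to be $1$;
\item the tables $z_{i,a}^{e_{i,a}}$;
\item the tables $\omega^{2^iB^j\xi_i\sigma_j}$, one for each bit of $\xi$ and each coordinate of $\sigma$;
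\item the tables $\theta_{j_i}$ for $i\in[D]$;
\item for each $i\in[p]$, an equality table with one edge to $\alpha_i$ and one \emph{special} edge to $\beta_i$.
\end{itemize}
The right vertices are the summation variables, with equality tables. A variable with more than three occurrences is replaced by a chain of copies, joined through left equality tables. Multiply the table of one copy of $j'_i$ by $\theta'_{j'_i}$. The graph is connected and has maximum degree at most $3$.

Append a \emph{colour} in $[p]$ to every label. All tables and edge forms vanish unless the colours they see agree, and the copies of $l$ require their value to equal the colour. Subject to this, a special edge with labels $\alpha,\beta$ has the form $x_{\iota(\alpha,\beta)}$. Every other edge has the form $x_l$ if its two labels agree and have colour $l$, and $0$ otherwise.

By connectivity, a non-zero term uses a single colour. Hence the value is \eqref{eq-value}. Each table has $O(pB)$ non-zero entries, which gives the bound on $M$.

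Put $\nu=\lfloor(n-K)/2\rfloor$ and $\nu'=n-K-\nu$. As $n\ge\sqrt m\,h^{c/2}$ and $c$ is large, the hypotheses of Lemma \ref{lem-embed} hold, and $n\ge pK$. Choose $\Psi$ and $\Psi'$ by Lemma \ref{lem-address}, and define
\[g_\sigma=(\Psi\otimes\Psi')(\mathfrak m_\sigma),\qquad H_\xi=\sum_\sigma\omega^{\xi\overline\sigma}g_\sigma.\]
Item 2 now follows from Lemma \ref{lem-embed}.

\paragraph{Item 1.} For fixed $\xi$, the sum over $\sigma$ factors over $l$, the pairs $(\alpha_i,\beta_i)$, and the indices $j_i,j'_i$. So $H_\xi$ is the product of a polynomial with at most $p$ monomials, $p$ linear forms, $\Psi(v_1\cdots v_D)$ and $\Psi'(v'_1\cdots v'_D)$. Here the $v_i$ and $v'_i$ are linear in the ports.

By \eqref{eq-pair}, $\Psi(v_1\cdots v_D)$ is $(\nu-D)!$ times the coefficient of $t_1\cdots t_D$ in
\[\prod_{j\in[\nu]}\Big(\mu_{j0}+\sum_{i\in[D]}t_i\langle v_i,c_j\rangle\Big).\]
Dynamic programming over subsets of $[D]$ computes this in size $2^Dn^{O(1)}$. The same holds for $\Psi'$.

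\paragraph{Item 3.} Since $n\ge pK$, every monomial of degree $n-p$ in $x_1,\dots,x_p$ is divisible by some $x_l^{K-p}$. So by Lemma \ref{lem-address}, the $g_\sigma$ span the space $V$ of degree-$n$ forms that have degree at most $p$ in $x_{p+1},\dots,x_m$.

Let $J$ be the common kernel of the functionals, and apply a general change of variables to it. At most $2^\kappa$ monomials are not leading monomials of $J$, and these span a complement of $J$. By Fact \ref{fact-gin}, they are closed under replacing a variable by a smaller one.

Suppose one of them lies outside $V$. We can then replace $p$ of its factors from $x_{p+1},\dots,x_m$ by any degree-$p$ monomial in $x_1,\dots,x_p$. This gives $\binom{2p-1}p>2^\kappa$ non-leading monomials, a contradiction.

Hence, for some $A$ over $\K$, the $g_\sigma(A\x)$ span the quotient by the original $J$. By Fact \ref{fact-gr}, so do the $H_\xi(\omega,A\x)$ for some $\omega$. Thus a maximal minor of the matrix of values of the functionals is a non-zero polynomial in $\omega$ and $A$ over $\K$. This proves item 3. \qed

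\subsection{Proof of Lemma \ref{lem-adaptive}}
Extend the substitution $F\mapsto\sum_\xi y_\xi H_\xi(\omega,A\x)$ to a homomorphism $\varphi:\overline{\C[F]}\to\overline{\C[\y,\omega,A]}$. It suffices to show that $\varphi$ is injective on the ring generated by any root circuit of size at most $2^\kappa$, since then no factor of $Q$ maps to zero.

Put $\K_0=\C(\omega,A)$. Let $S$ be the $\C$-algebra generated by an initial segment of the circuit. Let $e$ be the rank of the evaluation functionals queried in this segment. We prove by induction that:
\begin{itemize}
\item $\varphi$ is injective on $S$;
\item the transcendence degrees of $S$ over $\C$, and of $\K_0(\varphi S)$ over $\K_0$, both equal $e$.
\end{itemize}

Let $u$ be the next element. Suppose first that it is not an oracle gate, or that its functional depends linearly on the earlier ones. Then $u$ is algebraic over $S$. Every non-zero element of $S[u]$ divides a non-zero element of $S$, so injectivity is preserved. The transcendence degrees are unchanged.

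Suppose now that $u$ is an oracle gate with an independent functional. By injectivity, the images of the queried functionals, including the new one, have rank $e+1$ over the fraction field $\K$ of $\varphi S$. By the equality of transcendence degrees, $\omega$ and $A$ are algebraically independent over $\K$. So by item 3 of Proposition \ref{prop-family}, the functionals give linear forms in $\y$ of rank $e+1$, and the earlier ones have rank $e$.

The earlier answers place $\y$ in an affine subspace of dimension $2^p-e$, defined over $\K_0(\varphi S)$. The transcendence degree of $\y$ over this field is also $2^p-e$. Hence $\y$ is a generic point of the subspace. The new linear form is not constant on the subspace, so $\varphi(u)$ is transcendental over $\K_0(\varphi S)$. Both assertions follow for $S[u]$, with $e+1$ in place of $e$. \qed

\subsection{Proof of Lemma \ref{lem-root}}
We perturb the equation so that Newton iteration applies, following \cite{Bur04}. The root circuits for the factors of $Q$ lie in a finite extension of $\C(\z,y)$. Let $Z$ be the normalisation of affine space in this extension. All gate values are regular functions on $Z$.

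Choose a prime divisor of $Z$ lying over the graph $y=P(\z)$. Some factor $u\ne0$ of $Q$ vanishes on it. At a general point of this divisor, $Z$ is smooth and $\z$ restricts to local coordinates on the divisor. So $Z$ has analytic coordinates $(\z,\tau)$ there, in which the divisor is $\tau=0$. Absorbing a unit into $\tau$, we may assume $u=\tau^a$ with $a\ge1$. Moreover, $y(\z,0)=P(\z)$.

Let $v_1,\dots,v_{t'}=u$ be the gate values for $u$. Gate $i$ gives an equation $\Phi_i(\z,y,v_1,\dots,v_i)=0$. If $v_i$ is a multiple root of this equation, replace $\Phi_i$ by the derivative in $v_i$ of which it is a simple root. The equations have circuits of total size $O(t)$, and no $\partial\Phi_i/\partial v_i$ vanishes identically on $Z$.

Choose $\z_0$ in the chart and a sequence of non-zero values $\tau_0\to0$, such that these derivatives and $\partial y/\partial\tau$ are non-zero at each $(\z_0,\tau_0)$. At such a point, consider the system
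\[\Phi_1=\dots=\Phi_{t'}=0,\qquad v_{t'}-\tau_0^a=0\]
in the unknowns $\mathbf w=(v_1,\dots,v_{t'},y)$. Its Jacobian $J$ is invertible. Indeed, the first $t'$ equations determine the $v_i$ locally as functions of $(\z,y)$, and $\partial u/\partial y=a\tau_0^{a-1}/(\partial y/\partial\tau)\ne0$.

Write the system as $\Phi(\z,\mathbf w)=0$. Starting from the constant term of the local solution, the iteration
\[\mathbf w\leftarrow\mathbf w-J^{-1}\Phi(\z,\mathbf w)\]
gains one order of accuracy in $\z-\z_0$ per round. Here $J$ is a constant matrix. After $e$ rounds and truncation, we have a circuit of size $(te|\z|)^{O(1)}$ for the degree-$e$ Taylor polynomial of $y(\z,\tau_0)$ at $\z_0$. Since $y$ is holomorphic in $(\z,\tau)$, these polynomials converge to $P$ as $\tau_0\to0$. \qed

\subsection{Proof of Lemma \ref{lem-dim}}
Partition $[n]$ into blocks of size $3$ or $4$. Take a linear matrix in which any $144$ or fewer entries are independent. Let $B_a$ be its diagonal blocks, of order $n_a$, and let $Z_{ij}$ denote its entries outside these blocks. Let $L_\varepsilon$ be obtained by multiplying every $Z_{ij}$ by $\varepsilon$.

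Put $p_a=\Perm(B_a)$. An ideal generated by at most three of the $p_a$ is prime, since its generators are irreducible over $\C$ and use disjoint sets of independent forms. It contains none of the other $p_b$.

Let $\mathcal K$ be the kernel, over $\C(\varepsilon)$, of the differential
\begin{equation}\label{eq-diff}
\delta\longmapsto\sum_{i,j}\delta_{ij}P_{ij}(L_\varepsilon).
\end{equation}
It contains the $(2n-2)$-dimensional space $\mathcal T$ of matrices $((\alpha_i+\beta_j)(L_\varepsilon)_{ij})$ with $\sum\alpha_i+\sum\beta_j=0$. Let $\mathcal K_0$ and $\mathcal T_0$ consist of the values at $\varepsilon=0$ of the elements that are regular there. Passing to these limits preserves dimension. So it suffices to show $\mathcal K_0\subseteq\mathcal T_0$, for then the differential has rank $mn^2-(2n-2)$ for general $\varepsilon$.

Take a regular element of $\mathcal K$, write $\delta$ for its value at $0$, and expand \eqref{eq-diff} in powers of $\varepsilon$.

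\paragraph{Order $0$.} Reducing modulo $p_a$ shows that $\sum_{i,j\in a}\delta_{ij}P_{ij}(B_a)=\gamma_ap_a$ for a scalar $\gamma_a$. It follows that $\sum_a\gamma_a=0$. By Fact \ref{fact-lie}, we may subtract an element of $\mathcal T$ and assume that the diagonal blocks of $\delta$ vanish.

\paragraph{Order $1$.} Reducing modulo $(p_a,p_b)$, for blocks $a\ne b$, gives
\[\sum_{i,j\in a}\ \sum_{k,l\in b}P_{ij}(B_a)P_{kl}(B_b)\,(\delta_{il}Z_{kj}+Z_{il}\delta_{kj})\in(p_a,p_b).\]
Choose coordinates that include all the entries with row and column in $a\cup b$. Write $\delta=\delta^a+\delta^b+\delta^0$, according to the variables of $B_a$, the variables of $B_b$, and the others. Grade by the degrees in $B_a$ and in $B_b$.

The component of bidegree $(n_a,n_b-1)$ is a multiple of $p_a$. Its coefficient of $P_{kl}(B_b)Z_{kj}$ shows that $\sum_iP_{ij}(B_a)\delta^a_{il}\in\C p_a$. By Fact \ref{fact-lie}, $\delta^a_{il}$ is a multiple of $(B_a)_{ij}$ for every $j\in a$, so it is zero. The coefficient of $P_{kl}(B_b)Z_{il}$ similarly gives $\delta^a_{kj}=0$. By symmetry, $\delta^b$ vanishes on these entries too.

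The component of bidegree $(n_a-1,n_b-1)$ is zero. The products $P_{ij}(B_a)P_{kl}(B_b)$ are independent, so $\delta_{il}Z_{kj}+Z_{il}\delta_{kj}=0$ for all $i,j,k,l$. Hence $\delta_{il}=c_{ab}Z_{il}$ for all $i\in a$ and $l\in b$, where the scalars satisfy $c_{ba}=-c_{ab}$.

\paragraph{Order $2$.} Reduce modulo $(p_a,p_b,p_c)$, for distinct blocks $a,b,c$. Since $\delta$ vanishes on the diagonal blocks, the only surviving terms use three off-diagonal entries that form a directed triangle on $a,b,c$. We get
\[(c_{ab}+c_{bc}+c_{ca})(U_{abc}-U_{acb})\in(p_a,p_b,p_c),\]
where
\[U_{abc}=\sum_{i,j\in a}\ \sum_{k,l\in b}\ \sum_{u,v\in c}P_{ij}(B_a)P_{kl}(B_b)P_{uv}(B_c)\,Z_{il}Z_{kv}Z_{uj}.\]
The polynomials $U_{abc}$ and $U_{acb}$ are non-zero and use different $Z$-variables. Their degree in each of the three diagonal blocks is less than the order of that block. So their difference is not in the ideal, and $c_{ab}+c_{bc}+c_{ca}=0$.

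Therefore $c_{ab}=c_a-c_b$ for some scalars $c_a$. Taking $\alpha_i=-\beta_i=c_a/\varepsilon$ for $i\in a$ shows that $\delta\in\mathcal T_0$. \qed

\subsection{Proof of Proposition \ref{prop-learner}}
\paragraph{A generic run.} The learner has finitely many paths, so one of them succeeds on a dense set of $L$. Discard the tests on this path. The existence of gate values that lead to a correct output is a constructible condition on $L$. It therefore holds, over an algebraic closure, for a matrix with algebraically independent coefficients.

Let $f$ be the permanent of this matrix. All values on the run are algebraic over the field $\C(f)$ generated by the coefficients of $f$. By Lemma \ref{lem-dim}, this field has transcendence degree at least $mn^2-2n+2$. Rescale a row of the output $L'$ so that $\Perm_n(L')=f$.

The bipartite support graph of $L'$ is connected. Otherwise, at least $n$ entries would vanish, and the transcendence degree would be at most $m(n^2-n)$. So the orbit of $L'$ under the row and column scalings that preserve the permanent has dimension $2n-2$.

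Let $L$ be a generic point of this orbit. Its coefficients have transcendence degree at least $(mn^2-2n+2)+(2n-2)$ over $\C$. Hence they are algebraically independent, and $\Perm_n(L)=f$. Let $t_1$ and $t_2$ be the coefficients of $x_1$ and $x_2$ in $L_{1,1}$. Scaling does not change $t_2/t_1$, so the run computes this ratio with one more division.

\paragraph{Removing divisions.} Represent each value by a numerator and a non-zero denominator. A root $X$ of $\sum_{i\le e}c_iX^i$, with $c_e\ne0$, is represented by the pair $(c_eX,c_e)$, whose first entry is a root of a monic polynomial. Queries are handled by $f(\mathbf a/b)=f(\mathbf a)/b^n$. We obtain a sequence of size $(tn)^{O(1)}$ in $\overline{\C[L]}$.

Extend $F\mapsto\Perm_n(L)$ to a homomorphism $\varphi:\overline{\C[F]}\to\overline{\C[L]}$. Monic polynomials split over $\overline{\C[F]}$, so every root of the image of such a polynomial is the image of a root. We can therefore lift the sequence gate by gate. This gives a root circuit over $\C[F]$ computing elements $u$ and $v$ such that
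\[\varphi(v)\ne0\quad\text{and}\quad\varphi(u)\,t_1=\varphi(v)\,t_2.\]

\paragraph{The equation.} Let $\gamma$ range over the embeddings of $\C(F)(u,v)$, over $\C(F)$, into its algebraic closure. Put
\[\mathcal N(F,T_1,T_2)=\prod_\gamma\big(\gamma(u)T_1-\gamma(v)T_2\big).\]
Its coefficients lie in $\C(F)$ and are integral over $\C[F]$. Thus $\mathcal N$ is a non-zero polynomial, homogeneous in $T_1,T_2$, and $\mathcal N(\Perm_n(L),t_1,t_2)=0$ identically.

Choose $\rho\in\C$ such that $Q=\mathcal N(F,1,\rho)$ is non-zero. Each $\gamma$ extends to an automorphism of $\overline{\C[F]}$ over $\C[F]$. So every factor of $Q$ has a root circuit of size $(tn)^{O(1)}$.

Finally, $Q$ vanishes on $\Perm_n(L)$ whenever $L_{1,1}=\varepsilon(x_1+\rho x_2)$ with $\varepsilon\ne0$. Letting $\varepsilon\to0$ shows that $Q$ vanishes on $\cP$. \qed

\end{document}
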